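\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mW}{{\mathcal W}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\coS}{\langle\mS\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Queue sizes under proportional switching]{Queue size bounds for proportional switching in FIFO networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Proportional Scheduler allocates service in a multihop switched network of FIFO queues using only the queue lengths. Bramson, D'Auria and Walton proved that it is positive recurrent at every load $\rho<1$. Their theorem gives no bound on the size of the queues.

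We prove a deterministic inequality that bounds the number of packets in the network by a constant multiple of the fluctuations of its input and of its randomized schedules, discounted at a rate proportional to $1-\rho$. The constant is uniform up to and including $\rho=1$. It follows that the scheduler is maximally stable for all stationary ergodic arrivals. For i.i.d.\ arrivals with finite variance, the mean stationary queue size is $O(1/(1-\rho))$, which is the best order achievable by any policy. We also identify the heavy traffic limit of the stationary distribution, with no restriction on the number or the rank of the critical constraints.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns discrete time switched networks in which unit sized packets follow fixed routes through first-in, first-out (FIFO) queues. Many routes may share a queue, and a route may return to a queue it has already visited. In each time slot one schedule is chosen from a finite set $\mS$, whose convex hull $\coS$ is the capacity region.

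The \emph{Proportional Scheduler} looks only at the queue lengths $Q_j$. Apart from a correction at nearly empty queues, it serves at mean rates that solve
\[
\text{maximize}\quad \sum_j Q_j\log\sigma_j\qquad\text{over}\quad\sigma\in\coS .
\]
\citet{BDW17} proved that this policy is maximally stable: for i.i.d.\ arrivals, the network is positive recurrent whenever the load $\rho$ is less than $1$. That theorem is qualitative. It leaves open whether the price of ignoring routes is a backlog that grows much faster than $1/(1-\rho)$ as the network approaches capacity. \citet{Wa14} conjectured, by analogy with a product form model, that delays are of order $1/(1-\rho)$.

Our main result, Theorem \ref{main}, replaces positive recurrence by an inequality that holds on every sample path. Write $\eps=1-\rho$. The total number of packets satisfies
\[
|Q(t)|\le C\max\{1,\ |Q(0)|-c\eps t,\ \Phi(t),\ \Psi(t)\}.
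\]
Here $\Phi(t)$ is the largest deviation of the arrivals from their mean over a window ending at $t$, less $c\eps$ times the length of the window. It behaves like the workload of a single server queue. The term $\Psi(t)$ accounts for randomizing the schedules, and is typically $O(\log(2/\eps))$. The constants do not depend on $\eps$. The consequences include
a) stability for arrivals that are merely stationary and ergodic,
b) moment and tail bounds on the optimal scale $1/\eps$, and
c) convergence of the scaled stationary queue lengths to the stationary law of a reflecting Brownian motion in a polyhedral cone.

The constants $C$ and $c$ come from a compactness argument and are not explicit. They depend on the network and on a lower bound for the arrival rates, and we do not estimate their growth with the size of the network. With a single bottleneck, however, the leading constant in heavy traffic is explicit. For Poisson arrivals, $\eps\,\bE|Q|$ tends to a number in $[1/2,1)$, whatever the network.

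\subsection{Relevant Literature}
We group the earlier work by topic, and indicate the ideas taken from it.

\emph{A. Stability:}
Switched networks and BackPressure are due to \citet{TE92}. MaxWeight, which does not use routes, can be unstable in multihop networks \citep{BDW21}. The proof in \citet{BDW17} combines the entropy function of \citet{Br96} for FIFO networks with that of \citet{Ma07} for proportional fairness. We use the same function, and Proposition \ref{entropy} is essentially their computation of its derivative. At critical load this function vanishes on a cone of states, so it no longer controls the queue size. \citet{Br96} proved convergence to such equilibria when service rates are fixed. Proposition \ref{ancient} supplies what we need for state dependent rates.

\emph{B. Heavy Traffic:}
Deriving state space collapse from fluid limits on short windows, and then a diffusion limit, is the method of \citet{Br98} and \citet{Wi98}. For proportional fairness in bandwidth sharing networks, diffusion limits were obtained by \citet{KKLW09}, \citet{YY12} and \citet{VZZ14}, under local traffic or rank conditions. Those models have no multiclass FIFO queues. We use the uniqueness theorem of \citet{DW95} for reflecting Brownian motion, and a time change of the kind in \citet{Ku91}.

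\emph{C. Stationary and Pathwise Bounds:}
\citet{GZ06} justified the stationary heavy traffic approximation for generalized Jackson networks. The work closest in spirit to ours is that of Ye and Yao. \citet{YY16} introduced a \emph{bounded workload condition}, under which the workload is dominated by its initial value and a free process, and showed that it suffices for interchanging limits. \citet{YY18,YY21} replaced it by moment conditions, for multiclass and resource sharing networks respectively; the latter paper uses moments of order above $2(p+2)$ to bound the $p$th moment. Their models allow general service times but do not include FIFO queues with coupled schedules. Theorem \ref{main} proves a discounted bound of this type for our model, uniformly over the capacity region, and $p+1$ moments then suffice. For MaxWeight, \citet{STG20} bound the distance to a fluid solution by the fluctuation of the arrivals.

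\emph{D. Optimal Scaling:}
Bounds of order $1/(1-\rho)$ for single hop networks appear in \citet{SWZ14} and \citet{MS16}, and for bandwidth sharing in \citet{WMSY22}. These papers, and recently \citet{AW26}, also treat the dependence on network size. We know of no earlier bound in terms of the load for the Proportional Scheduler in general multihop FIFO networks.

\subsection{Organization}
Section \ref{model} defines the model and states the results. Section \ref{compare}, which is not used later, compares them with a universal lower bound and with earlier predictions. Theorem \ref{main} is proved in Section \ref{proof} and its stochastic consequences in Section \ref{stoch}. Three technical results from Section \ref{proof} are proved in the appendix.

\section{Network Model, Proportional Scheduler, and Main Results}\label{model}

\subsection{Network and Scheduling Set Notation}
The sets $\mJ$, $\mK$ and $\mR$ of queues, classes and routes are finite. A route is a finite sequence of classes, and every class occurs once, on exactly one route. We write $k\preceq k'$ if $k$ equals or precedes $k'$ on a route. Class $k$ is served at queue $j(k)$, which we also write as $k\in j$. Every queue has at least one class. The vector $m_r\in\bZ_+^\mJ$ counts the visits of route $r$ to each queue. The $\ell^1$ and Euclidean norms are $|\cdot|$ and $\|\cdot\|$.

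The finite set $\mS\subset\bZ_+^\mJ$ contains the unit vectors $e_j$ and is closed under decreasing coordinates. Let $\smax$ be the largest coordinate of any schedule. The capacity region can be written, with no redundant constraint, as
\[
\coS=\{b\in\bR_+^\mJ:\ \nu_l\cdot b\le1\text{ for } l\in\mL\},\qquad \nu_l\in\bR_+^\mJ .
\]
Given route rates $a_r>0$, put $a_k=a_r$ for the classes on route $r$, and $a=(a_j)_{j\in\mJ}=\sum_ra_rm_r$. The load and the slack are
\[
\rho=\max_l\nu_l\cdot a,\qquad\eps=1-\rho .
\]

Suppose $a\in\coS$, and let $I(a)=\{l:\nu_l\cdot a=1\}$. For $I\subset I(a)$, let $\mW_I$ be the convex cone generated by $\{\nu_l:l\in I\}$, with $\mW_\emptyset=\{0\}$. Since $a$ has positive coordinates, Farkas' lemma gives
\begin{equation}\label{normal}
\mW_{I(a)}=\{w:\ w\cdot b\le w\cdot a\text{ for all }b\in\coS\}.
\end{equation}
Define a matrix $R$ by $(Rw)_j=\sum_{k'\in j}\sum_{k\preceq k'}a_kw_{j(k)}$. It need not be symmetric, but
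\begin{equation}\label{pd}
w\cdot Rw=\frac12\sum_ra_r(m_r\cdot w)^2+\frac12\sum_ja_jw_j^2\ge\lambda\|w\|^2,\qquad\lambda:=\tfrac12\min_ja_j .
\end{equation}
When $I$ is given, $V$ denotes the span of $\mW_I$ and $\Pi$ the orthogonal projection onto $V$. By \eqref{pd}, $\Pi R$ is invertible on $V$.

\subsection{Proportional Scheduler}
Let $Q_j(t)$ and $Q_k(t)$ count the packets at queue $j$ and in class $k$ at time $t\in\bZ_+$, and put $Q=(Q_j)_{j\in\mJ}$. In slot $t$, a schedule $\pi(t)\le Q(t-1)$ is chosen. The first $\pi_j(t)$ packets of each queue $j$ move to their next class or leave, and $\xi_r(t)$ new packets enter route $r$. Packets reaching a queue in the same slot join its back in any order. Put $A_r(t)=\sum_{u=1}^t\xi_r(u)$.

Let $\mS_Q=\{\pi\in\mS:\pi\le Q\}$, and let $\sigma(Q)$ maximize $\sum_{j:Q_j>0}Q_j\log\sigma_j$ over $\langle\mS_Q\rangle$. The Proportional Scheduler draws $\pi(t)\in\mS_{Q(t-1)}$ with conditional mean $\sigma(Q(t-1))$, given the past.

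A schedule is \emph{usable} at $Q$ if it has positive weight in some representation of $\sigma(Q)$ as a convex combination of $\mS_Q$. A \emph{path} is any evolution of the network, from any initial state and with any arrivals, in which each $\pi(t)$ is usable at $Q(t-1)$. The scheduler almost surely produces a path. For a path and a choice of rates, put
\[
\Xi(s,t)=\sum_r|A_r(t)-A_r(s)-a_r(t-s)|,\qquad
M(t)=\sum_{u=1}^t\big(\pi(u)-\sigma(Q(u-1))\big).
\]

\subsection{Main Results}
The first theorem involves no probability.

\begin{theorem}\label{main}
For each $\alpha>0$ there are $C<\infty$ and $c\in(0,1)$, depending only on $\mS$, the routes and $\alpha$, with the following property. If $a_r\ge\alpha$ for all $r$ and $\eps\ge0$, then on every path and for every $t$,
\begin{equation}\label{mainbd}
|Q(t)|\le C\max\{1,\ |Q(0)|-c\eps t,\ \Phi(t),\ \Psi(t)\},
\end{equation}
where
\begin{align*}
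\Phi(t)&=\max_{0\le s\le t}\big\{\Xi(s,t)-c\eps(t-s)\big\},\\
\Psi(t)&=\max_{0\le s\le u\le t}\big\{|M(u)-M(s)|-c(u-s)-c\eps(t-u)\big\}.
\end{align*}
\end{theorem}

Now let the arrival vectors $\xi(t)=(\xi_r(t))_r$ be random. Whenever they are called i.i.d., each is also independent of the earlier history, and the rules for sampling schedules and breaking ties are time homogeneous. The ordered contents of the queues then form a countable Markov chain. The coordinates of $\xi(t)$ may be dependent.

\begin{theorem}\label{moments}
Suppose $\bE\xi_r(t)=a_r\ge\alpha$ for all $r$, and $\eps>0$.

i) If $(\xi(t))_t$ is stationary and ergodic, then $\{Q(t):t\ge0\}$ is tight from every initial state.

\noindent If $(\xi(t))_t$ is i.i.d., then stationary distributions exist. The following bounds hold under each of them, and also from any fixed initial state for all $t\ge|Q(0)|/(c\eps)$.

ii) $\bE|Q(t)|\le C'\big(\eps^{-1}\sum_r\Var\xi_r(1)+\log(2/\eps)\big)$.

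iii) If $p\ge1$ and $\bE|\xi(1)|^{p+1}\le m$, then $\bE|Q(t)|^p\le C'\eps^{-p}$.

iv) If $\beta>0$ and $\bE e^{\beta|\xi(1)|}\le m$, then $\bP(|Q(t)|>x)\le C'e^{-c'\eps x}$ for all $x\ge0$.

\noindent The positive constants $C',c'$ depend only on the network, on $\alpha$ and, where they appear, on $p,\beta,m$.
\end{theorem}

For i.i.d.\ arrivals such that a slot without arrivals has positive probability, the empty state is accessible from every state. Part i) then gives the positive recurrence in Theorem 1 of \citet{BDW17}.

The last theorem describes the stationary law on the scale $1/\eps$. Consider a sequence of i.i.d.\ arrival processes $\xi^n$ for one network, and assume the following.
\begin{itemize}
\item[(H1)] $a_r^n\to a_r>0$, with $a\in\coS$ and $I:=I(a)\ne\emptyset$. Also $n(a-a^n)\to\theta$, with $\nu_l\cdot\theta>0$ for $l\in I$.
\item[(H2)] The variables $|\xi^n(1)|^2$ are uniformly integrable. The covariance matrix of $\sum_rm_r\xi^n_r(1)$ converges to a matrix $\Delta$ that is positive definite on $V$.
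\end{itemize}
Let $f_i\in V$ be the inward unit normals to the facets of $\mW_I$ in $V$, and let $B$ be a centered Brownian motion in $V$ with covariance $\Pi\Delta\Pi$. The limit process is the semimartingale reflecting Brownian motion (SRBM) in $\mW_I$ given by
\begin{equation}\label{srbm}
\Pi R\,(W(\tau)-W(0))=B(\tau)-\tau\Pi\theta+\sum_iY_i(\tau)f_i .
\end{equation}
Here $W$ and $Y_i$ are continuous and adapted to a filtration for which $B$ is a Brownian motion. Each $Y_i$ starts at $0$, is nondecreasing, and increases only when $f_i\cdot W=0$.

\begin{theorem}\label{heavy}
Under (H1) and (H2), the SRBM \eqref{srbm} has a unique stationary distribution. If $W$ has this distribution and the $n$th network is stationary, then
\[
(Q_k^n/n)_{k\in\mK}\Rightarrow(a_kW_{j(k)})_{k\in\mK}.
\]
The means also converge if $\sup_n\bE|\xi^n(1)|^{p+1}<\infty$ for some $p>1$.
\end{theorem}

\begin{corollary}\label{crp}
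Suppose in addition that $I=\{l\}$, and put $\nu=\nu_l$. Then $(\eps_nQ^n_k)_k\Rightarrow(\kappa E\,a_k\nu_{j(k)})_k$ and $\eps_n|Q^n|\Rightarrow\kappa E$, where $E$ is exponential with mean $1$ and
\[
\kappa=\frac{\nu\cdot\Delta\nu}{\sum_ra_r(\nu\cdot m_r)^2+\sum_ja_j\nu_j^2}.
\]
\end{corollary}

\section{Comparison with Other Bounds and Predictions}\label{compare}

\subsection{A Lower Bound for All Policies}
Let $Z_j(t)=\sum_{k'\in j}\sum_{k\preceq k'}Q_k(t)$ be the number of services at $j$ still required by the packets present at time $t$. Under any policy and any service discipline,
\begin{equation}\label{Z}
Z(t)=Z(0)+\sum_rm_rA_r(t)-\sum_{u=1}^t\pi(u).
\end{equation}
The following bound is standard. Take i.i.d.\ arrivals with finite variance, choose $l$ with $\nu_l\cdot a=\rho<1$, and put $\zeta(t)=\sum_r(\nu_l\cdot m_r)\xi_r(t)$. Since $\nu_l\cdot\pi\le1$, the process $\nu_l\cdot Z$ dominates the solution of $U(t)=(U(t-1)+\zeta(t)-1)^+$ with $U(0)=0$. In stationarity, the unused service in this recursion lies in $[0,1]$ and has mean $\eps$. Squaring the recursion gives $2\eps\,\bE U\ge\Var\zeta-\eps$. Hence
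\[
\liminf_{t\to\infty}\bE|Q(t)|\ge c_0\,(\eps^{-1}\Var\zeta-1),
\]
with $c_0>0$ depending only on the network. So when $\Var\zeta$ is bounded below, no policy improves on the order in Theorem \ref{moments} ii), even with full knowledge of the routes.

\subsection{Delay}
For Poisson arrivals, \citet{Wa14} conjectured that the mean delay on route $r$ is asymptotic to $\sum_l(\nu_l\cdot m_r)/(1-\nu_l\cdot a)$. With one bottleneck, Little's law and Corollary \ref{crp} show that it is asymptotic to $\kappa\,(\nu\cdot m_r)/\eps_n$. For independent Poisson streams,
\[
\nu\cdot\Delta\nu=\sum_ra_r(\nu\cdot m_r)^2\ge\sum_ja_j\nu_j^2>0,
\]
so $1/2\le\kappa<1$. In this case the conjecture has the right order and the right dependence on the route, and its constant must be multiplied by $\kappa$.

\subsection{Fixed Service Rates}
If $\mS$ is a box, the model is an ordinary FIFO packet network and $M\equiv0$. When $\Xi(s,t)\le b$ for all $s\le t$, Theorem \ref{main} gives $|Q(t)|\le C\max\{1,|Q(0)|,b\}$ at every load $\rho\le1$. It matters that $\Xi$ measures deviations in both directions: upper bounds on the arrivals of each route do not ensure stability of FIFO networks \citep{An04}.

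\section{Proof of the Pathwise Bound}\label{proof}

The proof has two stages. Over times comparable to the queue size, the entropy function forces the state onto a cone of equilibria. Over longer times the state moves inside this cone, and \eqref{pd} forces it to the apex. The slacks $1-\nu_l\cdot a$ may have different orders of magnitude, so the second stage is an induction that removes at least one constraint at each step.

\subsection{Fluid Model}
Fix rates $a_r>0$ with $a\in\coS$. For $I\subset I(a)$, an \emph{$I$-equilibrium} is a vector $(a_kw_{j(k)})_{k\in\mK}$ with $w\in\mW_I$. We call $w$ its \emph{delay vector}, and omit $I$ when $I=I(a)$.

For $q\in\bR_+^\mJ$, let $\bs(q)$ maximize $\sum_{j:q_j>0}q_j\log b_j$ over $b\in\coS$, with $\bs_j(q)=0$ when $q_j=0$. The next lemma is proved in the appendix.

\begin{lemma}\label{pf}
i) For each $\eta>0$ there is $\delta\in(0,1)$ such that $q_j>0$ and $|\tilde q-q|\le\delta q_j$ imply $e^{-\eta}\le\bs_j(\tilde q)/\bs_j(q)\le e^\eta$.

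ii) If $Q^n\in\bZ_+^\mJ$, $N_n\to\infty$ and $Q^n/N_n\to q$, then $\sigma_j(Q^n)\to\bs_j(q)$ whenever $q_j>0$.

iii) If, in ii), $q=(a_jw_j)_j$ with $w\in\mW_{I(a)}$, and $\pi$ is usable at every $Q^n$, then $w\cdot(a-\pi)=0$.
\end{lemma}

A \emph{fluid solution} on an interval consists of nondecreasing Lipschitz functions $A_k\ge D_k$ on that interval and nondecreasing functions $\Gamma_k:\bR\to\bR$. Write $A_j,D_j$ for the sums over $k\in j$, and $Q_x=A_x-D_x$ for a class or queue $x$. We require that
\begin{align}
&A_k'=a_k\ \text{ if $k$ is first on its route},\qquad A_{k'}=D_k\ \text{ if $k'$ immediately follows }k,\label{f1}\\
&\sum_{k\in j}\Gamma_k(x)=x,\qquad A_k=\Gamma_k\circ A_j,\qquad D_k=\Gamma_k\circ D_j\quad(k\in j),\label{f2}\\
&D_j'(t)=\bs_j(Q(t))\quad\text{whenever }Q_j(t)>0.\label{f3}
\end{align}
This is the fluid model of \citet{BDW17}, with the initial contents absorbed into $A_k$ so that the interval may be $(-\infty,0]$. Equation \eqref{f2} expresses FIFO service and makes each $\Gamma_k$ $1$-Lipschitz. Let $\Lambda$ bound the rates $A_j'$ and $D_j'$.

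A sequence of paths on $[0,T_n]$, with rates $a_r^n\to a_r$ and scales $N_n\to\infty$, is \emph{regular} if $\max_{t\le T_n}|Q^n(t)|=O(N_n)$ and, for each $h<\infty$,
\begin{equation}\label{reg}
\max_{\substack{0\le s\le u\le T_n\\u-s\le hN_n}}\big\{\Xi^n(s,u)+|M^n(u)-M^n(s)|\big\}=o(N_n).
\end{equation}
Put $\bar Q^n(t)=(Q_k^n(t)/N_n)_{k\in\mK}$. The following fluid limit is also proved in the appendix.

\begin{lemma}\label{fluidlimit}
For a regular sequence, let $t_n\in[0,T_n]$ satisfy $t_n/N_n\to t^*\le\infty$. Along a subsequence, $\bar Q^n(t_n)$ converges to $(Q_k(0))_k$ for some fluid solution on $[-t^*,0]\cap\bR$ with $Q$ bounded. If $t^*<\infty$, then also $\bar Q^n(0)\to(Q_k(-t^*))_k$.
\end{lemma}

\subsection{Lyapunov Function and Equilibria}
For a fluid solution, define
\begin{equation}\label{H}
H(t)=\sum_j\sum_{k\in j}\int_{D_j(t)}^{A_j(t)}\Gamma_k'(x)\log\frac{\Gamma_k'(x)\,\bs_j(Q(t))}{a_k}\,dx .
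\end{equation}
With $\alpha=\min_ra_r$, the logarithm is at most $\log(\smax/\alpha)$. Hence $H\le|Q|\log(\smax/\alpha)$. The proof of the next result is in the appendix.

\begin{proposition}\label{entropy}
One has $H\ge0$, and $H(t)=0$ implies that $(Q_k(t))_k$ is an equilibrium. Moreover,
\[
H(t)-H(s)\le-\frac1{2\Lambda}\int_s^t\|Q'(u)\|^2du\qquad(s\le t).
\]
\end{proposition}

The function $H$ is not continuous under uniform convergence, because it detects fine oscillations in the order of the classes. The main work in the next proof is to show that a solution with an infinite past has no such oscillations.

\begin{proposition}\label{ancient}
If a fluid solution on $(-\infty,0]$ has $Q$ bounded, then $(Q_k(0))_k$ is an equilibrium.
\end{proposition}

\begin{proof}
Since $H$ is bounded, Proposition \ref{entropy} gives $\int_{-\infty}^0|Q'|^2<\infty$. By the same proposition, it suffices to show that $H(t)\to0$ as $t\to-\infty$.

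Fix $\eta>0$ with $e^{2\eta|\mK|}\le2$. Choose $\delta>0$ such that $1-2\delta/\alpha\ge e^{-\eta}$ and such that Lemma \ref{pf} i) holds with $8\delta/\alpha$ in place of $\delta$. For $t<0$, let
\[
F_t=\{s<t:\ |Q(v)-Q(s)|>\delta(v-s)\text{ for some }v\in(s,t]\}.
\]
By the Cauchy--Schwarz inequality and the one-sided Hardy--Littlewood maximal inequality, its measure satisfies
\begin{equation}\label{Ft}
|F_t|\le\delta^{-2}\int_{-\infty}^t|Q'|^2\longrightarrow0\qquad(t\to-\infty).
\end{equation}

We follow individual particles of fluid. A \emph{label} $y$ on a route enters class $k$ when $A_k=y$, and leaves it when $D_k=y$. Let $y\in(D_k(t),A_k(t))$, so that $y$ is in class $k$ at time $t$. Since $Q$ is bounded, every $A_{k'}$ tends to $-\infty$ at $-\infty$. Thus $y$ entered each class $k'\preceq k$ before time $t$. Call $y$ \emph{good} if, for each $k'\preceq k$,
\begin{itemize}
\item the equations $A_{k'}(s)=y$ and $\Gamma_{k'}(x)=y$ have unique solutions $s$ and $x$;
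\item all arrival and departure functions are differentiable at $s$, and $\Gamma_{k'}$ is differentiable at $x$;
\item $s\notin F_t$.
\end{itemize}
A monotone function has only countably many nontrivial level sets, and a Lipschitz function maps null sets to null sets. So the labels that are not good have total measure, over all $k$, at most $|\mK|^2\Lambda|F_t|$.

Take a good label and a class $k'\preceq k$ at queue $j$, with $s,x$ as above. By \eqref{f2}, $x=A_j(s)$ and $A_{k'}'(s)=\Gamma_{k'}'(x)A_j'(s)$. Let $u$ be the time at which the label leaves $k'$ if $k'\ne k$, and let $u=t$ if $k'=k$. Then $D_j(u)=x$ in the first case, and $D_j(u)<x$ in the second. We claim that, if $A_{k'}'(s)\ge\alpha/2$ and $Q_j(s)>0$, then $Q_j(u)>0$ and
\begin{equation}\label{step}
e^{-2\eta}\le\frac{\bs_j(Q(u))}{A_j'(s)}=\frac{\Gamma_{k'}'(x)\,\bs_j(Q(u))}{A_{k'}'(s)}\le e^{2\eta}.
\end{equation}
Indeed, $|Q_j'(s)|\le\delta$ and $A_j'(s)\ge\alpha/2$. Hence $\bs_j(Q(s))=D_j'(s)$ is within a factor $e^\eta$ of $A_j'(s)$. For $v\in[s,t]$ with $v-s\le8Q_j(s)/\alpha$, we have $|Q(v)-Q(s)|\le(8\delta/\alpha)Q_j(s)$. By Lemma \ref{pf} i), $Q_j(v)>0$ and $D_j'(v)=\bs_j(Q(v))$ is within a factor $e^{2\eta}$ of $A_j'(s)$. In particular $D_j'(v)\ge\alpha/4$. Since $D_j(u)-D_j(s)\le Q_j(s)$, the time $u$ is one of these $v$. This proves \eqref{step}.

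When $k'\ne k$ and $Q_j(s)>0$, the middle numerator $\Gamma_{k'}'(x)\bs_j(Q(u))$ is $D_{k'}'(u)$, the rate at which the label enters its next class. When $Q_j(s)=0$, we have $k'\neq k$ and $u=s$. The nonnegative function $Q_{k'}$ then has a zero at $s$, so $D_{k'}'(s)=A_{k'}'(s)$. The label enters the network at rate $a_k$. By induction along the route, all its entry rates are within a factor $e^{2\eta(|\mK|-1)}$ of $a_k$, and hence at least $\alpha/2$. Applying \eqref{step} once more, in class $k$, gives
\[
\log\frac{\Gamma_k'(x)\,\bs_{j(k)}(Q(t))}{a_k}\le2\eta|\mK| .
\]
Substitute $y=\Gamma_k(x)$ in \eqref{H}, and separate the good labels from the rest. This yields
\[
H(t)\le2\eta|\mK|\,|Q(t)|+|\mK|^2\Lambda|F_t|\log(\smax/\alpha).
\]
Let $t\to-\infty$, using \eqref{Ft}, and then let $\eta\to0$.
\end{proof}

\begin{corollary}\label{collapse}
For a regular sequence, let $t_n\in[0,T_n]$. If $t_n/N_n\to\infty$, or if $\bar Q^n(0)\to0$, then every limit point of $\bar Q^n(t_n)$ is an equilibrium.
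\end{corollary}

\begin{proof}
Apply Lemma \ref{fluidlimit} along a subsequence. If $t^*=\infty$, use Proposition \ref{ancient}. Otherwise $Q(-t^*)=0$, so $H(0)\le H(-t^*)=0$.
\end{proof}

\subsection{Motion Along the Equilibria}
Fix a nonempty $I\subset I(a)$. Let $\mS'$ be the set of schedules with $\nu_l\cdot\pi<1$ for some $l\in I$. Put $d_\pi=\Pi(a-\pi)$ and $\bar\nu=\sum_{l\in I}\nu_l$. Then
\begin{equation}\label{d}
w\cdot d_\pi\ge0\ \ (w\in\mW_I),\qquad d_\pi=0\ \ (\pi\notin\mS'),\qquad\bar\nu\cdot d_\pi>0\ \ (\pi\in\mS').
\end{equation}
Sums over $\pi$ below run over $\mS'$. Given a continuous $X$ with values in $V$, a \emph{reflected solution} for $X$ on $[0,\ell]$ is a continuous pair $(W,y)$ such that $W\in\mW_I$, each $y_\pi$ is nondecreasing with $y_\pi(0)=0$, and
\begin{equation}\label{SP}
\Pi R\,(W(\tau)-W(0))=X(\tau)+\sum_\pi y_\pi(\tau)d_\pi,\qquad\int_0^\ell W\cdot d_\pi\,dy_\pi=0 .
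\end{equation}

\begin{lemma}\label{energy}
Let $\theta\in V$. Let $W,\tau,y_\pi$ be Lipschitz functions on an interval, with $W\in\mW_I$ and with $\tau,y_\pi$ nondecreasing. Suppose that, a.e.,
\[
\tau'+\sum_\pi y_\pi'=1,\qquad\Pi RW'=-\tau'\theta+\sum_\pi y_\pi'd_\pi,\qquad y_\pi'\,W\cdot d_\pi=0 .
\]
Put $g=\theta\cdot W$. Then, a.e., $\tau'>0$, $g'\le0$ and $\lambda\tau'g^2\le-\|R\|^2\|W\|^2g'$.
\end{lemma}

\begin{proof}
The derivative of $W\cdot d_\pi$ vanishes a.e.\ on its zero set. So $y_\pi'\,W'\cdot d_\pi=0$ a.e. Taking inner products with $W'$ and with $W$ gives
\[
W'\cdot RW'=-\tau'g',\qquad W\cdot RW'=-\tau'g .
\]
If $\tau'=0$, then $W'=0$ by \eqref{pd}, and hence $\sum_\pi y_\pi'd_\pi=0$. By \eqref{d} all $y_\pi'$ vanish, which is impossible. Thus $\tau'>0$, and $\lambda\|W'\|^2\le-\tau'g'$. Combine this with $\tau'|g|\le\|R\|\|W\|\|W'\|$.
\end{proof}

In particular, suppose $(W,y)$ is a reflected solution for $X(\tau)=-\tau\theta$, where $\theta\cdot\nu_l\ge0$ for $l\in I$. In the parameter $\tau+\sum_\pi y_\pi(\tau)$ it satisfies the hypotheses of Lemma \ref{energy}. Therefore $g=\theta\cdot W$ obeys
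\begin{equation}\label{decay}
0\le g(\ell)\le g(0),\qquad\lambda\ell\,g(\ell)^2\le\|R\|^2\,g(0)\max_{[0,\ell]}\|W\|^2 .
\end{equation}

For a regular sequence, define
\[
X^n(t)=\frac1{N_n}\Pi\Big(\sum_rm_rA_r^n(t)-ta\Big),\qquad y_\pi^n(t)=\frac1{N_n}\#\{1\le u\le t:\pi^n(u)=\pi\}.
\]

\begin{proposition}\label{slow}
Consider a regular sequence, and numbers $\gamma_n\in(0,1]$ with $\gamma_nT_n/N_n\to\ell<\infty$. Assume that

a) for any $t_n\in[0,T_n]$, every limit point of $\bar Q^n(t_n)$ is an $I$-equilibrium;

b) $\max_{t\le T_n}\|X^n(t)-X(\gamma_nt/N_n)\|\to0$ for a continuous $X:\bR_+\to V$.

\noindent Then there are a subsequence and a reflected solution $(W,y)$ for $X$ on $[0,\ell]$ with the following property. Whenever $t_n\in[0,T_n]$ and $\gamma_nt_n/N_n\to\tau$, one has $y^n(t_n)\to y(\tau)$ and $\bar Q^n(t_n)\to(a_kW_{j(k)}(\tau))_k$.
\end{proposition}

\begin{proof}
By \eqref{Z} and \eqref{d},
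\begin{equation}\label{pre}
\Pi\,(Z^n(t)-Z^n(0))/N_n=X^n(t)+\sum_\pi y_\pi^n(t)d_\pi .
\end{equation}
Taking the inner product with $\bar\nu$ shows that $y^n(T_n)$ is bounded. Introduce the clock
\[
c_n(t)=\gamma_nt/N_n+\sum_\pi y_\pi^n(t).
\]
It is strictly increasing, with steps at most $2/N_n$. We may assume that $c_n(T_n)\to v^*$ and that $\bar Q^n(0)$ converges. Let $t_n(v)$ be the last $t\le T_n$ with $c_n(t)\le v$. The functions $\gamma_nt_n(v)/N_n$ and $y_\pi^n(t_n(v))$ are nondecreasing, and their sum is within $2/N_n$ of $\min(v,c_n(T_n))$. Along a subsequence they therefore converge uniformly to nondecreasing Lipschitz functions $\tau(v)$ and $y_\pi(v)$. On $[0,v^*]$ we have $\tau+\sum_\pi y_\pi=v$, and $\tau(v^*)=\ell$.

Suppose $c_n(t_n)\to v$. By a), any limit point of $\bar Q^n(t_n)$ has a delay vector $w\in\mW_I$, and the corresponding limit of $Z^n(t_n)/N_n$ is $Rw$. Since $\Pi R$ is invertible on $V$, \eqref{pre} determines $w$. So $\bar Q^n(t_n)$ converges, and its delay vector $W(v)$ is a continuous function satisfying
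\[
\Pi R\,(W(v)-W(0))=X(\tau(v))+\sum_\pi y_\pi(v)d_\pi .
\]

If $y_\pi(v_1)<y_\pi(v_2)$, then $\pi$ is used in some slot $u_n\in(t_n(v_1),t_n(v_2)]$ for all large $n$. Along a subsequence, $c_n(u_n-1)\to v\in[v_1,v_2]$. Lemma \ref{pf} iii) gives $W(v)\cdot d_\pi=0$. Hence $y_\pi$ is constant on any interval where $W\cdot d_\pi>0$, and $\int W\cdot d_\pi\,dy_\pi=0$.

If $\tau$ were constant on a nontrivial interval, then $W$ would be Lipschitz there, and Lemma \ref{energy} with $\theta=0$ would give $\tau'>0$. So $\tau$ is a homeomorphism from $[0,v^*]$ onto $[0,\ell]$. Changing the parameter from $v$ to $\tau$ completes the proof.
\end{proof}

\subsection{Contraction and the Pathwise Bound}
The next proposition is the uniform estimate behind Theorem \ref{main}.

\begin{proposition}\label{drain}
For each $\alpha,\eta>0$ there is $\delta>0$ with the following property. Let $a_r\ge\alpha$ for all $r$, $\eps>0$ and $N\ge1/\delta$. Suppose a path satisfies $|Q(t)|\le N$ for $t\le T$, and
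\begin{equation}\label{noise}
\Xi(s,u)\le\delta N,\qquad|M(u)-M(s)|\le\delta(N+u-s)\qquad(0\le s\le u\le T).
\end{equation}
If either $|Q(0)|\le\delta N$ or $\eps T\ge N/\delta$, then $|Q(T)|\le\eta N$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples with $\delta_n\to0$. Passing to a subsequence, we may assume that $a_r^n\to a_r\ge\alpha$, so that the sequence is regular, and that one of the following holds:
\[
\text{Case 1: }\ \bar Q^n(0)\to0;\qquad\qquad\text{Case 2: }\ \eps_nT_n/N_n\to\infty .
\]
Call a sequence of times $t_n\in[0,T_n]$, possibly defined only along a subsequence, \emph{late} if we are in Case 1, or if $\eps_nt_n/N_n\to\infty$. In both cases $T_n$ is late. For $I\subset I(a)$, let $P(I)$ be the statement that every limit point of $\bar Q^n(t_n)$, for every late sequence, is an $I$-equilibrium. It is inherited by subsequences. Since $\eps_n\le1$, Corollary \ref{collapse} gives $P(I(a))$.

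We show that if $P(I)$ holds and $I\ne\emptyset$, then $P(I')$ holds along a subsequence for some $I'\subsetneq I$. After finitely many steps this gives $P(\emptyset)$. Then $\bar Q^n(T_n)\to0$, a contradiction.

Put
\[
\gamma_n=\max_{l\in I}(1-\nu_l\cdot a^n)\in[\eps_n,1],\qquad\theta_n=\Pi(a-a^n)/\gamma_n .
\]
For $l\in I$, the numbers $\nu_l\cdot\theta_n=(1-\nu_l\cdot a^n)/\gamma_n$ lie in $(0,1]$, and their maximum is $1$. Since these $\nu_l$ span $V$, we may assume $\theta_n\to\theta$. The set $I'=\{l\in I:\nu_l\cdot\theta=0\}$ is a proper subset of $I$.

Let $t_n$ be late, and let $\bar Q^n(t_n)$ converge to the equilibrium with delay vector $w\in\mW_I$. Fix $\ell>0$, and restrict the $n$th path to $[s_n,t_n]$, where
\[
s_n=\max\{0,\ t_n-\lceil\ell N_n/\gamma_n\rceil\}.
\]
Because $\eps_n\le\gamma_n$, every sequence of times in these windows is late. So a) of Proposition \ref{slow} holds. By \eqref{noise}, b) holds with $X(\tau)=-\tau\theta$. Along a subsequence we obtain a reflected solution that ends at $w$, and it satisfies $\|W\|\le1/\alpha$ because $|Q^n|\le N_n$.

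If $s_n=0$ infinitely often, then we are in Case 1. Along those $n$ the solution starts at $0$, and the first part of \eqref{decay} gives $\theta\cdot w=0$. Otherwise the solution is defined on all of $[0,\ell]$, and the second part gives
\[
(\theta\cdot w)^2\le\|R\|^2\|\theta\|/(\lambda\alpha^3\ell).
\]
As $\ell$ is arbitrary, $\theta\cdot w=0$ in either event. Write $w=\sum_{l\in I}p_l\nu_l$ with $p_l\ge0$. Then $p_l=0$ for $l\notin I'$, so $w\in\mW_{I'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\eps>0$. Let $\delta_0$ be a value of $\delta$ in Proposition \ref{drain} for $\eta=1/2$, decreased so that $\delta_0(1+|\mJ|\smax)\le1/2$. Suppose that $N\ge1/\delta_0$, that $|Q(0)|\le\delta_0N$, and that \eqref{noise} holds with $\delta_0$. Then
\begin{equation}\label{stay}
|Q(t)|\le N/2\qquad\text{for all }t\le T.
\end{equation}
This follows by induction on $t$. At most $|\mJ|\smax+\delta_0N\le N/2$ packets arrive in one slot. So \eqref{stay} up to time $t<T$ gives $|Q(t+1)|\le N$, and Proposition \ref{drain} on $[0,t+1]$ improves this to $N/2$.

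Let $\delta\le\delta_0$ be a value in Proposition \ref{drain} for $\eta=\delta_0/2$, and set $c=\delta^2/8$. Fix $t$, let $b_0$ be the maximum in \eqref{mainbd}, and put
\[
b(s)=2b_0+2c\eps(t-s),\qquad 0\le s\le t.
\]
For $s\le s'\le u\le t$, the definitions of $\Phi$ and $\Psi$ give
\[
\Xi(s',u)\le\Xi(s',t)+\Xi(u,t)\le b(s),\qquad|M(u)-M(s')|\le b(s)+\delta(u-s').
\]
Thus \eqref{noise} holds on $[s,t]$ with $N=b(s)/\delta\ge1/\delta$.

Call $s$ \emph{controlled} if $|Q(s)|\le\delta_0b(s)/\delta$. Time $0$ is controlled, since $|Q(0)|\le b(0)$. Let $s$ be the last controlled time in $[0,t]$, and put $N=b(s)/\delta$ and $T=\lceil N/(\delta\eps)\rceil$. By \eqref{stay}, $|Q|\le N$ on $[s,t]$. Also
\[
2c\eps T\le4cN/\delta=b(s)/2 .
\]
If $s+T\le t$, Proposition \ref{drain} would give $|Q(s+T)|\le\delta_0N/2\le\delta_0b(s+T)/\delta$, so that $s+T$ would be controlled. Hence $t-s<T$, and $b(t)\ge b(s)/2$. We conclude that
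\[
|Q(t)|\le b(s)/\delta\le2b(t)/\delta=4b_0/\delta .
\]

If $\eps=0$, apply this bound, with the constants for $\alpha/2$, to the same path and the rates $(1-h)a_r$. Then let $h\downarrow0$. Using the constants for $\alpha/2$ throughout covers both cases.
\end{proof}

\section{Stationary Bounds and Heavy Traffic}\label{stoch}

\subsection{Moment and Tail Bounds}
\begin{proof}[Proof of Theorem \ref{moments}]
The coordinates of $M$ are martingales with increments bounded by $\smax$. By the Azuma--Hoeffding inequality, there is $c_1>0$ such that
\[
\bP(|M(u)-M(s)|>y)\le2|\mJ|e^{-c_1y}\qquad\text{whenever }y\ge c(u-s).
\]
Take $y=x+c(u-s)+c\eps(t-u)$ and sum over $s<u\le t$. Uniformly in $t$,
\begin{equation}\label{psi}
\bP(\Psi(t)>x)\le C_1\eps^{-1}e^{-c_1x}\qquad(x\ge0).
\end{equation}
So $\bE\Psi(t)^p\le C_p\log^p(2/\eps)$. Since $\min(1,z)\le z^\eps$ and $\eps^{-\eps}\le2$, we also have $\bP(\Psi(t)>x)\le C_2e^{-c_1\eps x}$.

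Put $\mu=c\eps/|\mR|$. Then $\Phi(t)$ is at most the sum, over $r$ and both signs, of
\[
U(t)=\max_{s\le t}\sum_{u=s+1}^t\zeta(u),\qquad\zeta(u)=\pm(\xi_r(u)-a_r)-\mu .
\]
For stationary arrivals, $U(t)$ increases stochastically in $t$ to the supremum of the backward partial sums of $\zeta$. Under ergodicity this supremum is a.s.\ finite, since $\bE\zeta=-\mu<0$. With \eqref{mainbd} and \eqref{psi}, this proves i).

Now let the arrivals be i.i.d., so that $U(t)=(U(t-1)+\zeta(t))^+$. The inequality of \citet{Ki62} states that $\bE U(t)\le\Var\zeta/(2\mu)$, and ii) follows. For iii), Taylor's formula gives
\[
((w+\zeta)^+)^{p+1}\le w^{p+1}+(p+1)w^p\zeta+C_p(w^{p-1}\zeta^2+|\zeta|^{p+1})\qquad(w\ge0).
\]
Since $\bE U(t)^{p+1}$ is finite and nondecreasing in $t$, we obtain $\mu\,\bE U(t)^p\le C_3(\bE U(t)^{p-1}+1)$. By Jensen's inequality, $\bE U(t)^p\le C_4\mu^{-p}$. For iv), one has $\bE e^{c_2\mu\zeta}\le1$ for a small enough $c_2>0$. The maximal inequality for nonnegative supermartingales then gives $\bP(U(t)>x)\le e^{-c_2\mu x}$.

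This proves the bounds for $t\ge|Q(0)|/(c\eps)$. Only finitely many states have $|Q|\le x$, so tightness gives a stationary distribution. Under any such distribution, apply the bounds on the event $\{|Q(0)|\le c\eps t\}$, let $t\to\infty$, and use truncation for the moments.
\end{proof}

\subsection{Heavy Traffic Limit}
We use the following case of Theorem 1.3 of \citet{DW95}. Let a convex polyhedron with nonempty interior have inward facet normals $f_i$ and constant reflection directions $v_i$. Suppose that, for each nonempty set $J$ of facets, the matrix $G=(f_i\cdot v_{i'})_{i,i'\in J}$ and its transpose each map some positive vector to a positive vector. Then, for any drift and nondegenerate covariance, the SRBM exists from each starting point and is unique in law, and these laws form a Markov process.

\begin{proof}[Proof of Theorem \ref{heavy}]
Let $T$ be the inverse of $\Pi R$ on $V$. The reflection directions in \eqref{srbm} are $v_i=Tf_i$. If $x\ge0$ is nonzero, then $f=\sum_{i\in J}x_if_i$ has positive inner product with any interior point of $\mW_I$, so $f\ne0$. By \eqref{pd},
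\[
x\cdot Gx=f\cdot Tf=(Tf)\cdot R(Tf)>0 .
\]
Thus no such $x$ satisfies $Gx\le0$ or $G^{\top}x\le0$. Ville's theorem of the alternative gives the condition of Dai and Williams.

Next we show that there is at most one stationary law. Each $f_i\cdot W$ is a continuous semimartingale whose quadratic variation is a positive multiple of time. By the occupation time formula, $W$ spends no time on the boundary, so every stationary law is carried by the interior. Brownian motion killed at the boundary has a strictly positive transition density there. Hence every stationary law dominates Lebesgue measure on $\mW_I$, and no two are mutually singular. If two were distinct, the Jordan decomposition of their difference would give two mutually singular ones.

Now fix $\ell$, and run the stationary $n$th network on $[-n^2,\lceil\ell n^2\rceil]$. By (H1), $n\eps_n$ has a positive finite limit. Consider the following three random elements on this interval:
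\begin{itemize}
\item the arrival process, centered and diffusively scaled;
\item $n^{-1}\max\{|M^n(u)-M^n(s)|:0\le u-s\le n^{3/2}\}$;
\item $n^{-1}\max_t|Q^n(t)|$.
\end{itemize}
By (H2) and the Lindeberg form of Donsker's theorem, the first is tight with Brownian limit points. The second tends to $0$ in probability by the Azuma--Hoeffding inequality. For the third, apply Theorem \ref{main} from time $-n^2$. The initial queue size divided by $n$ is tight by Theorem \ref{moments} ii). So is $\max_t\Phi(t)/n$, by the tightness of the arrivals, and $\max_t\Psi(t)/n\to0$ in probability by \eqref{psi}. Hence the third element is tight.

Along a subsequence, Skorokhod's representation lets us assume that all three converge a.s. The paths themselves take countably many values and can be realized on an extension of the same space. Almost surely they form a regular sequence with $N_n=n$. By Corollary \ref{collapse}, their restrictions to $[0,\lceil\ell n^2\rceil]$ satisfy a) of Proposition \ref{slow}. Condition b) holds with $\gamma_n=1/n$ and $X(\tau)=B(\tau)-\tau\Pi\theta$.

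Put $W^n_j(t)=Q_j^n(t)/(na_j)$, and view $(W^n,y^n,X^n)$ as a function of $\tau=t/n^2$. By Proposition \ref{slow}, almost surely every subsequence has a further subsequence converging uniformly to a continuous solution of \eqref{SP}. Moreover $Q_k^n/n-a_kW^n_{j(k)}\to0$ uniformly. The set of solutions of \eqref{SP} is closed under uniform convergence. It follows that the laws of $(W^n,y^n,X^n)$ are tight, and that every weak limit $(W,y,X)$ is continuous and satisfies \eqref{SP}. Since $\ell$ is arbitrary, we may take the limit on $[0,\infty)$. The process $W$ is stationary. The increments of $B$ after any time are independent of $(W,y,X)$ up to that time, because this holds before the limit.

By \eqref{d}, each $d_\pi$ lies in the dual cone of $\mW_I$ in $V$. So $d_\pi=\sum_ic_{\pi i}f_i$ with $c_{\pi i}\ge0$. Put $Y_i=\sum_\pi c_{\pi i}y_\pi$. If $W\cdot d_\pi=0$ and $c_{\pi i}>0$, then $f_i\cdot W=0$. Thus $Y_i$ increases only on the $i$th facet, and \eqref{SP} becomes \eqref{srbm}. Conditioning on $W(0)$ and using uniqueness in law, we see that the law of $W(0)$ is stationary for the SRBM. This proves existence, and uniqueness gives convergence of the whole sequence. Convergence of the means follows from Theorem \ref{moments} iii).
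\end{proof}

\begin{proof}[Proof of Corollary \ref{crp}]
Here $W$ is a multiple of $\nu$, and $\nu\cdot RW$ is a one dimensional reflecting Brownian motion with drift $-\nu\cdot\theta$ and variance $\nu\cdot\Delta\nu$. Its stationary law is exponential with mean $\nu\cdot\Delta\nu/(2\nu\cdot\theta)$. Now use $n\eps_n\to\nu\cdot\theta$, the identity in \eqref{pd}, and $\sum_ka_k\nu_{j(k)}=\nu\cdot a=1$.
\end{proof}

\appendix

\section{The Proportional Fair Optimization}

A point $\sigma\in\coS$ that is positive on the support of $q$ is optimal for $q$ if and only if
\begin{equation}\label{foc}
\sum_{j:q_j>0}q_jb_j/\sigma_j\le|q|\qquad\text{for all }b\in\coS .
\end{equation}
The same criterion holds over $\langle\mS_Q\rangle$. By strict concavity, optimal points agree on the support of $q$.

\begin{proof}[Proof of Lemma \ref{pf}]
i) On the common support of $q$ and $\tilde q$, put $x_i=\bs_i(\tilde q)/\bs_i(q)$. By \eqref{foc}, $\sum q_ix_i\le|q|$ and $\sum\tilde q_i/x_i\le|\tilde q|$. Therefore
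\[
\sum\Big(\sqrt{q_ix_i}-\sqrt{\tilde q_i/x_i}\Big)^2\le\sum_{i\in\mJ}\big(\sqrt{q_i}-\sqrt{\tilde q_i}\big)^2\le|q-\tilde q|\le\delta q_j .
\]
Keep only the term $i=j$ and divide by $q_j$. Since $|\tilde q_j/q_j-1|\le\delta$, it follows that $x_j\to1$ uniformly as $\delta\to0$.

ii) Put $u_j^n=Q_j^n/(N_n\sigma_j(Q^n))$ if $Q_j^n>0$, and $u_j^n=0$ otherwise. Then
\begin{equation}\label{dfoc}
u^n\cdot b\le|Q^n|/N_n=u^n\cdot\sigma(Q^n)\qquad\text{for }b\in\langle\mS_{Q^n}\rangle .
\end{equation}
Taking $b=e_j$ shows that $u^n$ is bounded. Let $(u,\sigma^*)$ be a limit point of $(u^n,\sigma(Q^n))$, so that $u_j\sigma_j^*=q_j$. Any $b\in\coS$ that vanishes off the support of $q$ lies in $\langle\mS_{Q^n}\rangle$ for large $n$. Hence $\sigma^*$ satisfies \eqref{foc}, which proves ii).

iii) By \eqref{normal} and \eqref{foc}, $a$ is optimal for $q$. Thus $\sigma_j^*=a_j$ and $u_j=w_j$ on the support of $q$. Suppose that $q_j=0$ and $u_j>0$. Then $Q_j^n\ge1$ for large $n$ along the subsequence. Write $a$ as a convex combination of schedules. In each of them, keep the coordinates in the support of $q$, replace the $j$th coordinate by its minimum with $1$, and set the others to $0$. The resulting combination $b$ lies in $\langle\mS_{Q^n}\rangle$ for large $n$, and $b_j>0$. So $u\cdot b=|q|+u_jb_j>|q|$, contrary to \eqref{dfoc}. Hence $u=w$.

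Finally, a usable schedule attains equality in \eqref{dfoc}. In the limit, $w\cdot\pi=|q|=w\cdot a$.
\end{proof}

\section{Derivative of the Lyapunov Function}

We follow \citet{BDW17}; the treatment of the Dini derivative goes back to \citet{Ma07}.

\begin{proof}[Proof of Proposition \ref{entropy}]
We can write
\[
H=\sum_j\int_{D_j}^{A_j}\sum_{k\in j}\Gamma_k'\log\frac{\Gamma_k'}{a_k/a_j}\,dx+\sum_{j:Q_j>0}Q_j\log\frac{\bs_j(Q)}{a_j}.
\]
The first sum is nonnegative by Jensen's inequality, and the second because $a\in\coS$. If both vanish, then $Q_k=a_kQ_j/a_j$ for $k\in j$, and $a$ is optimal for $Q$. By \eqref{foc} and \eqref{normal}, $(Q_j/a_j)_j\in\mW_{I(a)}$. So the state is an equilibrium.

Next write $H=L+G$, where
\[
L=\sum_{j:Q_j>0}Q_j\log\bs_j(Q),\qquad G=\sum_j\int_{D_j}^{A_j}\sum_{k\in j}\Gamma_k'\log\frac{\Gamma_k'}{a_k}\,dx .
\]
The function $L$ is continuous, by Lemma \ref{pf} i) and the bounds $q_j/|q|\le\bs_j(q)\le\smax$. For small $h>0$, optimality of $\bs(Q(t))$ gives
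\[
L(t+h)-L(t)\le\sum_{j:Q_j(t)>0}(Q_j(t+h)-Q_j(t))\log\bs_j(Q(t+h))+\sum_{j:Q_j(t)=0}Q_j(t+h)\log\smax .
\]
By \eqref{f3} and $-x\log x\le1$, the upper right Dini derivative of $L$ is everywhere at most $|\mJ|(\Lambda\log\smax+1)$. So $L$ is a nonincreasing function plus a linear one, and its increments are at most the integral of $L'$. Since $Q_j'=0$ a.e.\ on $\{Q_j=0\}$, the last display also gives
\[
L'\le\sum_{j:Q_j>0}(A_j'-D_j')\log D_j'\quad\text{a.e.}
\]

The function $G$ is Lipschitz. Apply the chain rule for monotone Lipschitz functions together with \eqref{f2}, reading terms with a zero prefactor as $0$. Almost everywhere,
\begin{align*}
G'&=\sum_j\sum_{k\in j}\Big(A_k'\log\frac{A_k'}{a_kA_j'}-D_k'\log\frac{D_k'}{a_kD_j'}\Big)\\
&=-\sum_rD_r'\log\frac{D_r'}{a_r}+\sum_j(D_j'\log D_j'-A_j'\log A_j').
\end{align*}
Here $D_r$ is the departure function of the last class on route $r$, and the sum telescopes along each route by \eqref{f1}. Queues with $Q_j=0$ contribute nothing a.e. Therefore
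\[
H'\le-\sum_rD_r'\log\frac{D_r'}{a_r}-\sum_{j:Q_j>0}A_j'\log\frac{A_j'}{D_j'}.
\]
For $x\in(0,\Lambda]$ and $y\in[0,\Lambda]$, Taylor's formula gives $y\log(y/x)\ge y-x+(y-x)^2/(2\Lambda)$. The linear terms cancel, because $\sum_r(a_r-D_r')=\sum_jQ_j'$. Hence $H'\le-\|Q'\|^2/(2\Lambda)$ a.e., and integration completes the proof.
\end{proof}

\section{Fluid Limit}

\begin{proof}[Proof of Lemma \ref{fluidlimit}]
For the first class $k$ on route $r$, put $A_k^n(t)=A_r^n(t)-A_r^n(t_n)$. Proceed along the route by setting $D_k^n=A_k^n-Q_k^n$, and $A_{k'}^n=D_k^n$ for the next class $k'$. Up to additive constants, these functions count arrivals and departures. They are all $O(N_n)$ at time $t_n$.

List, in FIFO order, the packets that are at queue $j$ at time $0$ or join it by time $t_n$. For $k\in j$, let $\Gamma_k^n(D_j^n(0)+i)$ be $D_k^n(0)$ plus the number of class $k$ packets among the first $i$ on the list. Interpolate linearly, and extend to $\bR$ with slope $a_k/a_j$. Then \eqref{f2} holds at all integer times in $[0,t_n]$.

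Move the origin of time to $t_n$, and divide time and all counts by $N_n$. Departures are at most $\smax$ per slot, the external arrivals converge locally uniformly by \eqref{reg}, and the scaled $\Gamma_k^n$ are $1$-Lipschitz and locally bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly. The limit satisfies \eqref{f1} and \eqref{f2}, has $Q$ bounded, and has the stated values at the endpoints.

Suppose $Q_j>0$ on $[v_1,v_2]$. Before the limit, the number of departures from $j$ over the corresponding slots is the sum of the $\sigma_j(Q^n(u-1))$ plus an increment of $M_j^n$. That increment is $o(N_n)$ by \eqref{reg}. Lemma \ref{pf} ii) and bounded convergence give
\[
D_j(v_2)-D_j(v_1)=\int_{v_1}^{v_2}\bs_j(Q(v))\,dv .
\]
The integrand is continuous by Lemma \ref{pf} i), so \eqref{f3} holds.
\end{proof}

\end{document}
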